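\documentclass[runningheads,11pt]{llncs}
\usepackage{amsmath,amssymb}
\usepackage[in]{fullpage}

\newcommand{\msbc}{\mbox{MSBC}}
\newenvironment{myproof}{\noindent{\textbf{Proof:}}\rm}{\hfill $\Box$\par\medskip}

\begin{document}

\title{Min-Sum Interval Coverage by a Single Isotonic Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle
\pagestyle{plain}

\begin{abstract}
We study how to cover a segment by translating $n$ given intervals of equal
length, with the least total movement. Andrews and Wang solved this problem in
optimal $O(n\log n)$ time, by a long analysis that distinguishes several cases
according to where the intervals start and how many of them are used. We give a
short, self-contained proof of their theorem that treats all inputs alike. It
shows that the cost of covering the segment with a run of consecutive intervals
is a function of the first index plus a function of the last index, and that one
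$L_1$ isotonic regression yields both functions. The algorithm uses only
sorting, prefix sums, and a binary heap.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Suppose that $n$ mobile sensors lie on a line, and that each of them covers a
closed interval of the same positive length. A segment $B$ of the line, the
{\em barrier}, is to be guarded. The sensors may start anywhere, on $B$ or on
either side of it. The {\em min-sum barrier coverage} problem (\msbc) asks for
new positions at which the intervals together contain $B$ and for which the
total distance traveled is as small as possible.

Andrews and Wang~\cite{AW} proved that \msbc\ can be solved in $O(n\log n)$
time. We give a new proof of this theorem, in full generality. It consists of
three short lemmas and relies on no earlier result.

\subsection{Related Work}

Czyzowicz {\em et al.}~\cite{Cz} observed that some optimal solution keeps the
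sensors in their initial order, and gave a greedy $O(n^2)$ time algorithm. They
also showed that the problem is NP-hard when the lengths may differ; see
Gaspers {\em et al.}~\cite{GGMR} for more on that version. For minimizing the
largest movement instead of the sum, see Chen {\em et al.}~\cite{CGLW}.

The proof in~\cite{AW}, the only one of the $O(n\log n)$ bound that we know,
has three stages. In the {\em containing case}, where every interval initially
meets $B$, the greedy algorithm is implemented with three trees. In the
{\em one-sided case}, outside sensors are added one at a time and greedy steps
are undone. The {\em general case} is split further according to the number of
sensors used, and the subcase with no spare sensor needs an algorithm of its
own. The arXiv version has eighteen lemmas in all.

Related problems have no barrier. Ghadiri and Yazdanbod~\cite{GY} spread points
apart on a line with minimum total movement in $O(n\log n)$ time.
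Honorato-Droguett~\cite{HD} and Hanaka {\em et al.}~\cite{HHOWW} obtained the
same bound for making the union of unit intervals connected. The latter paper
subtracts each position from its index, which turns that problem into
{\em $L_1$ isotonic regression}: fitting a nondecreasing sequence to given
numbers with the least sum of absolute errors. Isotonic regression is solvable
in $O(n\log n)$ time (e.g.,~\cite{AO}), and Rote~\cite{Rote} gave a dynamic
program for it that needs only a priority queue. This method is known in
programming contests as the ``slope trick''.

\subsection{Our Approaches}

In the connectivity problem all intervals take part. In \msbc\ a distant sensor
may be best left alone, so we must also choose the run
$s_{l+1},\ldots,s_r$ of sensors that cover $B$. There can be $\Theta(n^2)$ runs,
and choosing among them is the main difficulty in~\cite{AW}.

In Section~\ref{sec:pre} we reduce the problem to finding the cheapest run, after
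bringing every outside sensor to the nearer end of $B$. This step is taken
from~\cite[Lemma~9]{AW}, and we prove it again. In Section~\ref{sec:iso} we carry
a lower and an upper bound through Rote's dynamic program. The optimal error
turns out to be a function of one bound plus a function of the other.

Section~\ref{sec:general} contains the new observation. After the change of
variables of~\cite{HHOWW}, a run is a bounded regression on a part of one fixed
sequence. The data to the left of that part lie at or below its lower bound, and
the data to the right lie at or above its upper bound. They can therefore be
included at a known cost, so every run gives a regression on the {\em whole}
sequence, and only the two bounds vary. It follows that the cost of a run has
the form $D_L(l)+D_R(r)$, which one scan minimizes. Andrews and Wang showed in
two of their subcases that the best choice of one end does not depend on the
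other~\cite[Lemmas~10 and~11]{AW}; our identity holds for all runs.
Section~\ref{sec:conclude} gives the matching lower bound.

\section{Preliminaries}
\label{sec:pre}

We count arithmetic operations and comparisons on real numbers, and write $v^+$
for $\max\{v,0\}$. Scale and translate the line so that the intervals have length
$1$ and $B=[0,\beta]$. We assume $0<\beta\le n$: for $\beta>n$ there is no
solution, and for $\beta=0$ it suffices to move the nearest interval onto $B$.

The {\em position} of a sensor is the right endpoint of its interval, so a sensor
at $y$ covers $[y-1,y]$. After sorting, the sensors $s_1,\ldots,s_n$ have initial
positions $x_1\le\cdots\le x_n$. A {\em solution} is a list of positions
$y_1,\ldots,y_n$ that covers $B$, and its {\em cost} is $\sum_i|y_i-x_i|$.

A sensor at $y$ meets $B$ exactly when $y\in[0,\beta+1]$. Let $c_i$ be the point
of $[0,\beta+1]$ nearest to $x_i$, and let $d_i=|x_i-c_i|$. Then
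\begin{equation}\label{eq:tri}
|y-x_i|\le d_i+|y-c_i| \quad\text{for all $y$, with equality if $y\in[0,\beta+1]$.}
\end{equation}

A {\em window} is a pair $(l,r)$ of integers in $[0,n]$ with $r-l\ge\beta$. A
{\em chain} on this window is a list of positions $y_{l+1},\ldots,y_r$, not
necessarily sorted, such that
\begin{equation}\label{eq:chain}
y_{l+1}\le 1,\qquad y_{i+1}\le y_i+1\quad(l<i<r),\qquad y_r\ge\beta .
\end{equation}
Its {\em price} is $\sum_{l<i\le r}(d_i+|y_i-c_i|)$. The chains on a window form
a compact set that contains $y_i=i-l$, so there is a least price, which we denote
by $D(l,r)$.

\begin{lemma}\label{lem:chain}
Take a chain of least price over all windows, and leave the sensors outside its
window at their initial positions. The result is an optimal solution, and its
cost equals that price.
\end{lemma}
\begin{myproof}
Every chain covers $B$. Indeed, given $p\in B$, let $i$ be the first index of the
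chain with $y_i\ge p$; it exists because $y_r\ge\beta$. If $i=l+1$, then
$y_i-1\le0\le p$, and otherwise $y_i-1\le y_{i-1}<p$. So $s_i$ covers $p$.
By~\eqref{eq:tri}, the resulting solution costs at most the price of the chain.

It remains to show that every solution $y_1,\ldots,y_n$ costs at least the price
of some chain. If $y_i>y_{i+1}$, exchanging these two destinations keeps $B$
covered and, by the convexity of the absolute value, does not raise the cost. So
we may assume $y_1\le\cdots\le y_n$. The indices $i$ with $y_i\in[0,\beta+1]$ are
now consecutive, say $l<i\le r$, and these sensors cover $B$. Since $0$ and
$\beta$ are covered, $y_{l+1}\le1$ and $y_r\ge\beta$. If $y_{i+1}>y_i+1$ for some
$l<i<r$, the nonempty open interval $(y_i,y_{i+1}-1)$ would be an uncovered part
of $B$. Thus~\eqref{eq:chain} holds. It implies $\beta\le y_r\le r-l$, so $(l,r)$
is a window. By the equality in~\eqref{eq:tri}, the price of this chain is
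$\sum_{l<i\le r}|y_i-x_i|$, which is at most the cost of the solution.
\end{myproof}

\section{Isotonic Regression with Bounds}
\label{sec:iso}

Let $a_1,\ldots,a_n$ be any real numbers. For $b\le t$, define
\[
E(b,t)=\min\Big\{\sum_{i=1}^n|u_i-a_i| \;:\; b\le u_1\le\cdots\le u_n\le t\Big\}.
\]
The following {\em heap procedure} is the unweighted form of Rote's
algorithm~\cite{Rote}. It does not depend on $b$ or $t$.
\begin{quote}
Start with the empty multiset $H_0$. For $i=1,\ldots,n$, add two copies of $a_i$
to $H_{i-1}$ and then remove one copy of the largest element. Call the removed
element $m_i$ and the remaining multiset $H_i$.
\end{quote}
Sums over $H_i$ are taken with multiplicity.

\begin{lemma}\label{lem:heap}
For all $b\le t$,
\[
E(b,t)=\sum_{i=1}^n\big(\max\{m_i,b\}-a_i\big)+\sum_{h\in H_n}(h-t)^+ .
\]
The minimum is attained by the sequence defined by $u_{n+1}=t$ and
\begin{equation}\label{eq:back}
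u_i=\min\big\{u_{i+1},\,\max\{m_i,b\}\big\}\qquad(i=n,\ldots,1).
\end{equation}
\end{lemma}
\begin{myproof}
Fix $b$. For $t\ge b$, let $E_i(t)$ be the same minimum for $a_1,\ldots,a_i$
alone, so that $E_0(t)=0$ and
\begin{equation}\label{eq:dp}
E_i(t)=\min_{b\le u\le t}\big(E_{i-1}(u)+|u-a_i|\big).
\end{equation}
Put $K_i=\sum_{j\le i}(\max\{m_j,b\}-a_j)$ and
$\Phi_i(t)=\sum_{h\in H_i}(h-t)^+$. We prove by induction on $i$ that
$E_i(t)=K_i+\Phi_i(t)$ for all $t\ge b$. This is clear for $i=0$.

Let $i\ge1$ and $b\le u\le t$. Step $i$ of the procedure gives
$\Phi_{i-1}(u)+2(a_i-u)^+=\Phi_i(u)+(m_i-u)^+$. Since
$|u-a_i|=2(a_i-u)^++u-a_i$, we obtain
\begin{align*}
E_{i-1}(u)+|u-a_i|
&=K_{i-1}-a_i+\max\{m_i,u\}+\Phi_i(u)\\
&\ge K_{i-1}-a_i+\max\{m_i,b\}+\Phi_i(t)\;=\;K_i+\Phi_i(t),
\end{align*}
where the inequality uses $u\ge b$ and the fact that $\Phi_i$ is nonincreasing.

Equality holds for $u=\min\{t,\max\{m_i,b\}\}$. First, $b\le u\le\max\{m_i,b\}$
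gives $\max\{m_i,u\}=\max\{m_i,b\}$. Second, either $u=t$, or $m_i\le u\le t$, in
which case $\Phi_i(u)=\Phi_i(t)=0$ because no element of $H_i$ exceeds $m_i$.
This completes the induction. Following these minimizers of~\eqref{eq:dp} back
from $i=n$ gives~\eqref{eq:back}.
\end{myproof}

\section{The General Case}
\label{sec:general}

We return to \msbc, with no assumption on the initial positions.

\subsection{Observations}

From now on let $a_i=i-c_i$, and let $E$, $m_i$, and $H_n$ refer to this
sequence. Since $0\le c_i\le\beta+1$, we have $i-1-\beta\le a_i\le i$. Hence, for
every window $(l,r)$,
\begin{equation}\label{eq:outside}
a_i\le l\quad\text{for } i\le l,\qquad\qquad a_i\ge r-\beta\quad\text{for } i>r .
\end{equation}
For integers $l$ and $r$ in $[0,n]$, define
\begin{align*}
D_L(l)&=\sum_{i=1}^n\big(\max\{m_i,l\}-a_i\big)-\sum_{i\le l}(l-a_i)-\sum_{i\le l}d_i,\\
D_R(r)&=\sum_{h\in H_n}(h-r+\beta)^+-\sum_{i>r}(a_i-r+\beta)+\sum_{i\le r}d_i .
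\end{align*}

\begin{lemma}\label{lem:split}
For every window $(l,r)$, we have $D(l,r)=D_L(l)+D_R(r)$. Moreover, if
$u_1,\ldots,u_n$ attains $E(l,r-\beta)$, then $y_i=i-u_i$ $(l<i\le r)$ is a chain
of price $D(l,r)$.
\end{lemma}
\begin{myproof}
Let $t=r-\beta$, so that $l\le t$. Under the substitution $u_i=i-y_i$, we have
$|y_i-c_i|=|u_i-a_i|$, and the conditions~\eqref{eq:chain} become
\begin{equation}\label{eq:mono}
l\le u_{l+1}\le\cdots\le u_r\le t .
\end{equation}
Thus $D(l,r)=W+\sum_{l<i\le r}d_i$, where $W$ is the minimum of
$\sum_{l<i\le r}|u_i-a_i|$ subject to~\eqref{eq:mono}.

Any sequence $l\le u_1\le\cdots\le u_n\le t$ satisfies~\eqref{eq:mono}, and its
terms outside the window contribute at least
\[
X=\sum_{i\le l}(l-a_i)+\sum_{i>r}(a_i-t)
\]
to $\sum_{i=1}^n|u_i-a_i|$. Conversely, any sequence satisfying~\eqref{eq:mono}
extends to such a sequence by setting $u_i=l$ for $i\le l$ and $u_i=t$ for $i>r$.
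By~\eqref{eq:outside}, the added terms contribute exactly $X$. Therefore
$E(l,t)=W+X$, and a sequence that attains $E(l,t)$ attains $W$ on the window.
This proves the second claim and gives
\[
D(l,r)=E(l,t)-X+\sum_{l<i\le r}d_i .
\]
Substituting the formula of Lemma~\ref{lem:heap} for $E(l,t)$ gives the first
claim.
\end{myproof}

\subsection{The Algorithm Description and Implementation}

Let $\lambda=\lceil\beta\rceil$. The whole algorithm is as follows.
\begin{enumerate}
\item Sort the sensors, and compute $c_i$, $d_i$, and $a_i$ for every $i$.
\item Run the heap procedure on $a_1,\ldots,a_n$.
\item Compute $D_L(k)$ and $D_R(k)$ for $k=0,\ldots,n$.
\item Find $(l,r)$ with $r-l\ge\lambda$ that minimizes $D_L(l)+D_R(r)$.
\item Compute $u_n,\ldots,u_1$ by~\eqref{eq:back} with $b=l$ and $t=r-\beta$.
Move $s_i$ to $i-u_i$ for $l<i\le r$, and move no other sensor.
\end{enumerate}

\begin{theorem}\label{thm:main}
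For arbitrary initial positions, an optimal solution of \msbc\ can be computed in
$O(n\log n)$ time and $O(n)$ space.
\end{theorem}
\begin{myproof}
By Lemma~\ref{lem:split}, Step~4 finds a window that minimizes $D(l,r)$. By
Lemmas~\ref{lem:heap} and~\ref{lem:split}, Step~5 builds a chain of that price.
By Lemma~\ref{lem:chain}, the output is an optimal solution.

Step~1 takes $O(n\log n)$ time, and Step~2 makes $3n$ operations on a binary
heap. For Step~3, note that $(h-v)^+=\max\{h,v\}-v$. So, apart from prefix sums
of the $a_i$ and the $d_i$, we only need $O(n)$ sums of the form
$\sum_{w\in V}\max\{w,v\}$, where $V$ is one of the two $n$-element multisets
$\{m_1,\ldots,m_n\}$ and $H_n$. If $j$ elements of $V$ are at most $v$, this sum
is $jv$ plus the sum of the $n-j$ largest elements of $V$. After sorting $V$ and
storing its suffix sums, we get each such value by one binary search. In Step~4,
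we scan $r=\lambda,\ldots,n$ and keep an index $l\le r-\lambda$ with the smallest
$D_L(l)$. This takes $O(n)$ time, as does Step~5. Only $O(n)$ numbers are stored.
\end{myproof}

For example, let $\beta=2.5$ and $x=(-1,\,0.5,\,3,\,4,\,7)$. Then
$d=(1,\,0,\,0,\,0.5,\,3.5)$ and $a=(1,\,1.5,\,0,\,0.5,\,1.5)$. The heap procedure
gives $m=(1,\,1.5,\,1.5,\,1,\,1.5)$ and $H_5=\{0,\,0,\,0.5,\,0.5,\,1.5\}$. We get
$D_L(l)=2,\,1,\,3$ for $l=0,1,2$ and $D_R(r)=1,\,1.5,\,5$ for $r=3,4,5$. The best
window is $(1,4)$, and the algorithm moves $s_2,s_3,s_4$ to $1,2,3$ at a total
cost of $2.5$.

\section{Concluding Remarks}
\label{sec:conclude}

We have reduced \msbc\ to one isotonic regression and a scan. The sensors that
start outside the barrier enter the argument only through the numbers $c_i$ and
$d_i$, so the containing and one-sided cases need no separate treatment.

The running time is optimal, as Andrews and Wang~\cite{AW} also showed. Their
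reduction from sorting reads the sorted order off an order-preserving optimal
solution. For completeness, we give a standard argument that applies whichever
optimal solution is returned, and even if only its cost is returned. By a theorem
of Ben-Or~\cite{BO}, an algebraic computation tree, or an algebraic decision tree
of bounded degree, that decides membership in a subset of $\mathbb{R}^n$ with $N$
connected components has depth $\Omega(\log N-n)$. Take $\beta=n$. Then $n$ unit
intervals cover $B$ only if they tile it, so the optimal cost is zero exactly
when the unsorted input is a permutation of $(1,\ldots,n)$. These inputs form
$n!$ isolated points of $\mathbb{R}^n$, and from an optimal solution we can test
in $O(n)$ time whether the cost is zero. Hence \msbc\ requires $\Omega(n\log n)$
time in these models. The bound holds already in the containing case, since
inputs with some $x_i\notin[1,n]$ can be rejected beforehand in linear time.

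\begin{thebibliography}{10}

\bibitem{AO}
R.K. Ahuja and J.B. Orlin.
A fast scaling algorithm for minimizing separable convex functions subject to
chain constraints.
{\em Operations Research}, 49:784--789, 2001.

\bibitem{AW}
A.M. Andrews and H.~Wang.
Minimizing the aggregate movements for interval coverage.
{\em Algorithmica}, 78:47--85, 2017.
Lemma numbers refer to arXiv:1412.2300.

\bibitem{BO}
M.~Ben-Or.
Lower bounds for algebraic computation trees.
In {\em Proc. 15th ACM Symposium on Theory of Computing}, pages 80--86, 1983.

\bibitem{CGLW}
D.Z. Chen, Y.~Gu, J.~Li, and H.~Wang.
Algorithms on minimizing the maximum sensor movement for barrier coverage of a
linear domain.
{\em Discrete \& Computational Geometry}, 50:374--408, 2013.

\bibitem{Cz}
J.~Czyzowicz, E.~Kranakis, D.~Krizanc, I.~Lambadaris, L.~Narayanan, J.~Opatrny,
L.~Stacho, J.~Urrutia, and M.~Yazdani.
On minimizing the sum of sensor movements for barrier coverage of a line segment.
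In {\em Proc. ADHOC-NOW}, pages 29--42, 2010.

\bibitem{GGMR}
S.~Gaspers, J.~Gudmundsson, J.~Mestre, and S.~R\"ummele.
Barrier coverage with non-uniform lengths to minimize aggregate movements.
arXiv:1709.10285, 2017.

\bibitem{GY}
M.~Ghadiri and S.~Yazdanbod.
Minimizing the total movement for movement to independence problem on a line.
In {\em Proc. Canadian Conference on Computational Geometry}, 2016.
arXiv:1606.09596.

\bibitem{HHOWW}
T.~Hanaka, N.~Honorato-Droguett, H.~Ono, S.~Wolf, and A.~Wolff.
Moving geometric objects to render their intersection graph connected or locally
dense.
arXiv:2609.22958, 2026.

\bibitem{HD}
N.~Honorato-Droguett.
Linear-time transformations between connectivity maintenance and points spreading
on linear and cyclic domains.
arXiv:2608.22219, 2026.

\bibitem{Rote}
G.~Rote.
Isotonic regression by dynamic programming.
In {\em Proc. 2nd Symposium on Simplicity in Algorithms}, volume~69 of
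{\em OASIcs}, pages 1:1--1:18, 2019.

\end{thebibliography}

\end{document}
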